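\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\def\End{\mathop{\rm End}\nolimits}
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\Gal{\mathop{\rm Gal}\nolimits}
\def\Frob{\mathop{\rm Frob}\nolimits}
\def\Pic{\mathop{\rm Pic}\nolimits}
\def\tr{\mathop{\rm tr}\nolimits}
\def\area{\mathop{\rm area}\nolimits}
\def\diag{\mathop{\rm diag}\nolimits}
\def\SL{\mathop{\rm SL}\nolimits}
\def\GL{\mathop{\rm GL}\nolimits}
\def\PSL{\mathop{\rm PSL}\nolimits}
\def\PGL{\mathop{\rm PGL}\nolimits}
\newcommand{\BA}{{\mathbb{A}}}
\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BF}{{\mathbb{F}}}
\newcommand{\BH}{{\mathbb{H}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BR}{{\mathbb{R}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\Fp}{{\mathfrak{p}}}
\newcommand{\Fr}{{\mathfrak{r}}}
\newcommand{\FD}{{\mathfrak{D}}}
\newcommand{\FN}{{\mathfrak{N}}}
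\newcommand{\CO}{{\mathcal{O}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\square$\par\medskip}

\begin{document}

\title{Modular and Shimura Curves\\ with Completely Decomposable Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that over any given totally real field only finitely many modular or Shimura curves have a jacobian that is isogenous over $\BC$ to a product of elliptic curves. This answers the boundedness question of Ekedahl and Serre for these curves. We also show that the absolutely simple factors are of unbounded dimension in every infinite family of modular curves, and in every asymptotically good family of curves over a finite field.
\end{abstract}

{\renewcommand{\thefootnote}{}
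\footnotetext{MSC classification: 14H40 (11G18, 11G20, 14G35)}}


\section{Introduction}
\label{Intro}

An abelian variety over an algebraically closed field is called \emph{completely decomposable} if it is isogenous to a product of elliptic curves. In 1993 Ekedahl and Serre \cite{ES} asked whether the genus of a complex curve with completely decomposable jacobian is bounded. This question is still open.

Many of the known examples are modular curves or their quotients: see \cite{ES}, Yamauchi \cite{Yam}, and Paulhus and Sutherland \cite{PS}. The last two authors searched all levels below $240$ for jacobians that decompose over~$\BQ$, and they ask which genera occur for modular curves \cite[Rem.\;1]{PS}. Allowing decompositions over $\BC$ yields more examples. In this way Auffarth \cite{Auf} recently found a modular curve of genus $1777$, which is the largest genus known for any complex curve with completely decomposable jacobian.

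\medskip
We show that this supply is finite, and that the same holds for Shimura curves. By a \emph{congruence group} we mean any Fuchsian group $\Gamma$ that contains a principal congruence subgroup of a quaternion algebra $B$ over a totally real field~$F$. Thus we allow arbitrary level structures and arbitrary Atkin--Lehner quotients. Let $J_\Gamma$ be the jacobian of the associated compact Riemann surface. Our main result, Theorem \ref{MainThm}, is this:

\medskip
\emph{For every totally real field $F$ there are, up to conjugacy, only finitely many congruence groups $\Gamma$ over $F$ such that $J_\Gamma$ is completely decomposable.}

\medskip
Here both the quaternion algebra and the level may vary. Under a mild condition on $B$ we can also vary $F$, and replace elliptic curves by abelian varieties of any bounded dimension. Table \ref{TableResults} lists the cases that we obtain. In particular, the largest dimension of a simple factor over $\BC$ of the jacobian of a modular curve tends to infinity with the genus.

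\begin{table}[h]
\centering
\begin{tabular}{|p{7.6cm}||c|c|}
\hline
{\large\strut}Congruence groups considered & Simple factors & Reference \\
\hline\hline
{\large\strut}$F$ fixed, $B$ arbitrary & dimension $1$ & Thm.\;\ref{MainThm} \\ \hline
{\large\strut}$F$ arbitrary, $B$ split at two primes of bounded norm and different residue characteristics & dimension $\le d$ & Thm.\;\ref{TwoPrimes} \\ \hline
{\large\strut}commensurable with $\PSL_2(\BZ)$ & dimension $\le d$ & Cor.\;\ref{ModularCor} \\ \hline
\end{tabular}
\caption{Conditions that are satisfied by only finitely many conjugacy classes}
\label{TableResults}
\end{table}

The closest earlier result is that of Serre \cite{Serre}, who proved that the largest dimension of a simple factor of $J_0(N)$ tends to infinity with~$N$. Quantitative versions for the $\BQ$-simple factors are due to Royer \cite{Royer}, Murty and Sinha \cite{MS}, and Bettin, Perret-Gentil and Radziwi\l\l\ \cite{BPR}, and for Atkin--Lehner eigenspaces to Kumar, Mondal, Ross and Xue \cite{KMRX}. These rest on the trace formula for classical modular forms and on a small prime not dividing the level. The finiteness of the set of congruence groups of bounded genus is due to Long, Maclachlan and Reid \cite{LMR}, following Zograf \cite{Zograf}, and we use their estimate.

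\medskip
Our first step concerns the field of definition. If a jacobian over a number field decomposes only over a large extension, its Frobenius eigenvalues need not have small degree; only some power of each of them does. In Section \ref{Powers} we show that the conjugates of such a number are nearly equidistributed on a circle, unless the number itself has small degree. The eigenvalues of small degree are few, because no eigenvalue has large multiplicity.

This already has a consequence over finite fields. By Tsfasman and Vl\u{a}du\c{t} \cite{TV} and Serre \cite{Serre}, the jacobian of a curve of large genus over $\BF_q$ has an $\BF_q$-simple factor of large dimension; Elkies, Howe and Ritzenthaler \cite{EHR} made this explicit. For absolutely simple factors the statement is false, because there are supersingular curves of every genus over $\BF_2$ \cite{GV}. In Section \ref{Finite} we show that it becomes true for curves with at least a fixed positive multiple of $g$ rational points.

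\medskip
For a congruence group with a good prime, the Frobenius eigenvalues cannot be equidistributed, because Hecke correspondences meet the diagonal non-negatively. This inequality replaces the trace formula, and it is uniform in $F$, $B$ and~$\Gamma$. It shows that the simple factors of bounded dimension fill a vanishing proportion of $J_\Gamma$, provided that $\Gamma$ has a good prime of bounded norm (Theorem \ref{GoodPrimeThm}). In Section \ref{Level} we create good primes by enlarging~$\Gamma$, as Serre does for~$\Gamma_0(N)$.

The primes where $B$ ramifies cannot be removed in that way. When there are many of them, the least good prime may be as large as $\log g$. We treat this case in Section \ref{Appl}, using semistability to show that the Hecke eigenvalues of elliptic factors at suitable primes are rational integers. It is here that we need $F$ to be fixed and $d=1$.


\section{Algebraic numbers with a power of small degree}
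\label{Powers}

All algebraic numbers are taken in~$\BC$, degrees are over~$\BQ$, and a power means a power with positive integral exponent. Throughout, $C_q$ denotes a positive constant that depends only on $q$ and may change from one occurrence to the next.

\begin{Prop}\label{Radical}
Let $w$ be an algebraic number of degree $e$ whose conjugates all have absolute value $R>0$. If some power of $w$ has degree $\le D$, the mean of the conjugates of $w$ has absolute value at most $R\sqrt{3D}\,e^{-1/18}$.
\end{Prop}

\begin{Proof}
Suppose that $E:=\BQ(w^k)$ has degree $\le D$. Group the conjugates of $w$ according to their $k$-th power. It suffices to bound the mean over each group, and after replacing $w$ by a conjugate, this is the mean $M$ of the conjugates of $w$ over~$E$.

Let $H$ be the Galois group of a finite Galois extension of $E$ containing~$w$. For $\tau\in H$ the complex conjugate of $\tau w$ is $R^2/\tau w$. Hence
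$$\frac{|M|^2}{R^2}\ =\ \frac1{|H|^2}\sum_{\sigma,\tau\in H}\frac{\sigma w}{\tau w}
\ =\ \frac1{|H|}\sum_{\sigma\in H}\Bigl(\frac1{|H|}\sum_{\tau\in H}\tau(\zeta_\sigma)\Bigr),
\qquad \zeta_\sigma:=\frac{\sigma w}{w}.$$
Each $\zeta_\sigma$ is a root of unity, and as $\sigma$ varies, it takes $e/[E:\BQ]\ge e/D$ different values equally often.

Suppose that $\zeta=\zeta_\sigma$ has order~$n$. Then $\Gal(E(\zeta)/E)$ is a subgroup of index $\le D$ in $(\BZ/n\BZ)^\times$, and the inner mean equals $\phi(n)^{-1}\sum_\chi\sum_a\chi(a)\zeta^a$, where $\chi$ runs through the characters that are trivial on this subgroup and $a$ runs through $(\BZ/n\BZ)^\times$. Each of these Gauss sums has absolute value $\le\sqrt n$. Also we have $\phi(n)\ge\frac12n^{3/4}$, because $p^{1/4}(1-1/p)$ exceeds $0.59$ for $p=2$, exceeds $0.87$ for $p=3$, and exceeds $1$ for $p\ge5$. So the inner mean has absolute value $\le 2Dn^{-1/4}$.

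There are at most $x^2$ roots of unity of order $\le x$, and for them we use the trivial bound~$1$. This gives $|M|^2/R^2\le Dx^2/e+2Dx^{-1/4}$. Now take $x=e^{4/9}$.
\end{Proof}

\begin{Prop}\label{PowerSums}
Consider integers $q\ge2$, $g\ge3$ and $d\ge1$, and let $R$ be $\sqrt q$ or~$q$. Let $w_1,\dots,w_N$ be the roots of a monic polynomial in $\BZ[X]$ of degree $N\le4g$. Assume that
\begin{enumerate}
\item[(a)] every $w_i$ has absolute value $R$ and has a power of degree $\le2d$, and
\item[(b)] every root has multiplicity at most $960\,g\log q/\log g$.
\end{enumerate}
Then for every integer $j\ge1$ we have
$$\Bigl|\,\sum_{i=1}^N(w_i/R)^j\Bigr|\ \le\ C_q\,\sqrt d\;j^{1/18}\,g\,(\log\log g)^{-1/36}.$$
\end{Prop}

\begin{Proof}
Set $e:=\sqrt{\log\log g/(18\log q)}$. If $e<1$, then $g$ is bounded in terms of~$q$, and the trivial bound $4g$ suffices. So assume that $e\ge1$.

If $w_i$ has degree $\le e$, the coefficients of its minimal polynomial are integers of absolute value $\le(2R)^e$. There are at most $(2R)^{2e}$ such integers. Since $R^2\ge2$, the number of possible values of such $w_i$ is at most
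$$e^2(2R)^{2e^2}\ \le\ (2R)^{3e^2}\ \le\ R^{9e^2}\ \le\ \sqrt{\log g}.$$
By (b) these roots contribute at most $960\,g\log q/\sqrt{\log g}$ to the sum.

The remaining roots form a union of full sets of conjugates. If $w_i$ has degree $>e$, then $w_i^j$ has degree $>e/j$. By Proposition \ref{Radical} applied to $w_i^j$, these roots contribute at most $4g\sqrt{6d}\,(j/e)^{1/18}$. Both contributions are within the stated bound.
\end{Proof}


\section{Curves over finite fields}
\label{Finite}

In this section $X$ is a smooth projective geometrically connected curve of genus $g\ge3$ over~$\BF_q$. We write its Frobenius eigenvalues as $\sqrt q\,u_1,\dots,\sqrt q\,u_{2g}$ with $|u_i|=1$. The first statement is a standard application of the explicit formula, in the manner of \cite{TV}, \cite{Serre} and \cite{EHR}.

\begin{Prop}\label{FrobMult}
Every Frobenius eigenvalue of $X$ has multiplicity $\le24\,g\log q/\log g$.
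\end{Prop}

\begin{Proof}
For $k\ge1$ the sum $s_k:=\sum_iu_i^k=q^{-k/2}(q^k+1-|X(\BF_{q^k})|)$ is real and at most $2q^{k/2}$. Suppose that $z$ occurs $\mu$ times among the~$u_i$. For any $m\ge1$ we then have
\begin{align*}
\mu m^2\ &\le\ \sum_i\Bigl(\Bigl|\sum_{n=0}^{m-1}u_i^n\Bigr|^2+\Bigl|\sum_{n=0}^{m-1}(u_i/z)^n\Bigr|^2\Bigr)\\
&=\ 4gm+\sum_{k=1}^{m-1}2(m-k)(1+\mathop{\rm Re}z^k)\,s_k\ \le\ 4gm+20\,m\,q^{m/2}.
\end{align*}
Take $m=\lfloor2\log g/\log q\rfloor$. If this is zero, the assertion is trivial. Otherwise $m\ge\log g/\log q$ and $\mu\le24g/m$.
\end{Proof}

\begin{Thm}\label{FiniteThm}
If all simple factors of the jacobian of $X$ over $\bar\BF_q$ have dimension $\le d$, then
$$|X(\BF_q)|\ \le\ C_q\,\sqrt d\;g\,(\log\log g)^{-1/36}.$$
\end{Thm}

\begin{Proof}
The jacobian decomposes over some finite extension of~$\BF_q$, so every Frobenius eigenvalue has a power of degree $\le2d$. By Proposition \ref{FrobMult} we can apply Proposition \ref{PowerSums} with $R=\sqrt q$ and $j=1$ to the formula $|X(\BF_q)|=q+1-\sqrt q\sum_iu_i$.
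\end{Proof}

\begin{Cor}\label{GoodFamilies}
In any sequence of curves over $\BF_q$ with $g\to\infty$ and $\liminf|X(\BF_q)|/g>0$, the largest dimension of an absolutely simple factor of the jacobian tends to infinity.
\end{Cor}

\begin{Rem}
\rm In particular such a sequence cannot consist of supersingular curves. That special case, where the $u_i$ are roots of unity, goes back, as far as we know, to Rosenbloom and Tsfasman \cite{RT}.
\end{Rem}


\section{Congruence groups}
\label{Cong}

Let $F\subset\BR$ be a totally real number field. Let $B$ be a quaternion algebra over $F$ that is split at the given real place and ramified at all other real places, viewed as a subalgebra of $M_2(\BR)$. Its discriminant $\FD$ is the product of the finite primes where it ramifies. Let $B^+$ and $B^1$ be the groups of elements of positive reduced norm and of reduced norm~$1$. For a subgroup $H<B^+$ we write $PH$ for its image in $\PSL_2(\BR)$. By strong approximation, $B^1$ is dense in the group $B^1(\BA_f)$ of its finite adelic points. For this and other standard facts about quaternion algebras see \cite{VoightBook}.

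A \emph{congruence group} is a subgroup $\Gamma<PB^+$ that contains $P(B^1\cap U)$ with finite index, for some compact open subgroup $U<B^1(\BA_f)$. It determines $F$ and~$B$ as its invariant trace field and invariant quaternion algebra. Conjugacy always refers to $\PSL_2(\BR)$. We write $\area(\Gamma)$ for the hyperbolic area of $\Gamma\backslash\BH$, and $X_\Gamma$ for the compact Riemann surface obtained by adding the cusps, if there are any. Its genus is $g_\Gamma$ and its jacobian is~$J_\Gamma$. If $\Gamma<\Gamma'$, then $J_{\Gamma'}$ is an isogeny factor of~$J_\Gamma$.

We need two known results. The first is due to Borel \cite[Thm.\;8.2]{Borel}. The second combines Zograf's inequality \cite{Zograf} with the bound $\lambda_1\ge\frac3{16}$ for congruence groups; see \cite{LMR} and \cite[\S1]{Voight}.

\begin{Thm}\label{Known}
\begin{enumerate}
\item[(a)] There are only finitely many conjugacy classes of arithmetic Fuchsian groups whose area is below a given bound.
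\item[(b)] Every congruence group satisfies $\area(\Gamma)\le\frac{128\pi}{3}(g_\Gamma+1)$.
\end{enumerate}
\end{Thm}

Let $\Gamma^1$ be the preimage of $\Gamma$ in~$B^1$, and let $U_\Gamma$ be its closure in $B^1(\BA_f)$. This is a compact open subgroup that is normalized by~$\Gamma$, and $\Gamma^1=B^1\cap U_\Gamma$. If $\Gamma<\Gamma'$, then $[P\Gamma'^1:P\Gamma^1]=[U_{\Gamma'}:U_\Gamma]$. For fixed $B$ it follows that $\area(P\Gamma^1)$ is inversely proportional to the Haar measure of~$U_\Gamma$.

\medskip
Now consider a prime $\Fp\nmid\FD$ of $F$ of norm~$q$. Then $PB^+$ acts on the Bruhat--Tits tree of $\PGL_2(F_\Fp)$. For a vertex or midpoint $x$ of an edge, let $S_x$ be its stabilizer in the factor $B^1(F_\Fp)\cong\SL_2(F_\Fp)$ of $B^1(\BA_f)$. Let $U_\Gamma^\Fp$ be the projection of $U_\Gamma$ to the product of all other factors. We put
$$\Lambda^1\ :=\ B^1\cap\bigl(U_\Gamma^\Fp\times B^1(F_\Fp)\bigr)
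\qquad\hbox{and}\qquad \Lambda\ :=\ \Gamma\cdot P\Lambda^1 .$$
As $\Gamma$ normalizes $\Lambda^1$, the set $\Lambda$ is a group. It satisfies $\Lambda\cap PB^1=P\Lambda^1$ and $[\Lambda:P\Lambda^1]=[\Gamma:P\Gamma^1]<\infty$. Therefore the stabilizer $\Lambda_x$ is a congruence group, and by strong approximation
\begin{equation}\label{ULambda}
U_{\Lambda_x}\ =\ U_\Gamma^\Fp\times S_x .
\end{equation}
Also $\Lambda^1$ is dense in $\SL_2(F_\Fp)$, so for any vertex $v$ the group $\Lambda_v$ is transitive on each sphere around~$v$.

We call $\Fp$ \emph{good} for $\Gamma$ if $\Fp\nmid\FD$ and $U_\Gamma$ contains $S_v$ for some vertex~$v$. Since $S_v$ is a maximal compact subgroup, we then have $U_\Gamma=U_\Gamma^\Fp\times S_v$. Thus $\Gamma$ normalizes $S_v$ and hence fixes~$v$, and it follows that $\Lambda_v=\Gamma$.


\section{Hecke correspondences}
\label{Hecke}

In this section we fix a congruence group $\Gamma$ of genus $g\ge3$ and a good prime $\Fp$ of norm~$q$, with $v$ and $\Lambda$ as above. The orbit $\Lambda v$ consists of the vertices at even distance from~$v$. So the double cosets of $\Gamma$ in $\Lambda$ are the sets
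$$D_n\ :=\ \{\lambda\in\Lambda\mid\lambda v\hbox{ has distance $2n$ from }v\}\qquad(n\ge0).$$
The Hecke operator $T_n$ associated to $D_n$ is a symmetric correspondence on~$X_\Gamma$, which acts on differentials by $\omega\mapsto\sum_{\lambda\in\Gamma\backslash D_n}\lambda^*\omega$. Its degree is $\delta_0=1$ for $n=0$, and $\delta_n=q^{2n}+q^{2n-1}$ otherwise. Thus $\delta_0+\ldots+\delta_m\le2q^{2m}$.

These operators multiply like the distance operators on the tree. In particular $T_iT_j$ is a linear combination of the $T_n$ with non-negative coefficients, in which the coefficient of $T_0=1$ is $\delta_i$ if $i=j$ and $0$ otherwise. Counting paths gives
\begin{equation}\label{Recursion}
(T_1-q+1)\,T_n\ =\ \left\{\begin{array}{ll}
T_2+q^2+q & \hbox{if $n=1$,}\\[3pt]
T_{n+1}+q^2\,T_{n-1} & \hbox{if $n\ge2$.}
\end{array}\right.
\end{equation}
Hence $T_n=P_n(T_1)$ for a polynomial $P_n\in\BZ[X]$. The degree extends to a ring homomorphism on the formal real linear combinations of the~$T_n$. Traces and eigenvalues will refer to the action on $H^1(X_\Gamma,\BR)$.

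\begin{Prop}\label{Positivity}
If $T=\sum c_nT_n$ with all $c_n\ge0$, then $\tr T\le2g\,c_0+2\deg T$.
\end{Prop}

\begin{Proof}
For $n\ge1$ the set $D_n$ is disjoint from~$\Gamma$, so $T_n$ is given by an effective divisor on $X_\Gamma\times X_\Gamma$ that does not contain the diagonal. Its intersection number with the diagonal is therefore non-negative. By the Lefschetz formula this number is $2\delta_n-\tr T_n$.
\end{Proof}

Next we relate the eigenvalues of $T_1$ to those of Frobenius. Let $K<B^\times(\BA_f)$ be a compact open subgroup of the form $K^\Fp\times K_\Fp$, where $K_\Fp$ is the unit group of the maximal order corresponding to~$v$. Let $M_K$ be the canonical model over $F$ of the Shimura curve $B^+\backslash(\BH\times B^\times(\BA_f))/K$, compactified if $B=M_2(\BQ)$. It need not be geometrically connected. The abelian variety $A_K:=\Pic^0(M_K)$ over $F$ carries the commuting Hecke operators $T_\Fp$ and~$Z_\Fp$ of the matrices $\diag(\pi,1)$ and $\diag(\pi,\pi)$, for a uniformizer $\pi$ at~$\Fp$. Both are defined over~$F$, and $Z_\Fp$ has finite order. By the theory of Eichler and Shimura (see \cite[Ch.\;7]{Shimura} and Carayol \cite{Car1}), the variety $A_K$ has good reduction at~$\Fp$, and on its rational Tate module $V_\ell(A_K)$ for $\Fp\nmid\ell$ we have
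\begin{equation}\label{Congruence}
\Frob_\Fp^2-T_\Fp\Frob_\Fp+\,q\,Z_\Fp\ =\ 0.
\end{equation}
Other sign conventions replace $(T_\Fp,Z_\Fp)$ by $(T_\Fp Z_\Fp^{-1},Z_\Fp^{-1})$, which has no effect below.

For an abelian variety $A$ over a field of characteristic zero, let $A_{\le d}$ denote the sum of all its abelian subvarieties of dimension $\le d$ over the algebraic closure. This is defined over the ground field and respected by all homomorphisms. Geometrically it is isogenous to the product of the simple factors of $A$ of dimension $\le d$, taken with multiplicities.

\begin{Prop}\label{Compare}
Suppose that $P(B^+\cap K)\subset\Gamma$. Then every eigenvalue of $T_1$ on $H^1((J_\Gamma)_{\le d},\BR)$ has the form
$$t\ =\ q-1+w+q^2/w\qquad\hbox{with}\qquad w=\alpha^2/z,$$
where $\alpha$ is an eigenvalue of $\Frob_\Fp$ on $V_\ell((A_K)_{\le d})$ and $z$ is an eigenvalue of~$Z_\Fp$.
\end{Prop}

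\begin{Proof}
The operator $T:=T_\Fp^2Z_\Fp^{-1}-(q+1)$ is that of the double coset of $\diag(\pi,\pi^{-1})$. It sends a point $[\tau,1]$ of $M_K(\BC)$ to $\sum_i[\tau,h_i]$, where the $h_i\in\SL_2(F_\Fp)$ move $v$ to the different vertices at distance~$2$. By strong approximation there are $\lambda_i\in B^1$ with $\lambda_ih_i\in K$, and then $[\tau,h_i]=[\lambda_i\tau,1]$. The assumption implies that $K\cap B^1(\BA_f)\subset U_\Gamma$. So the $\lambda_i$ lie in $\Lambda^1$, and they represent $\Gamma\backslash D_1$. Therefore pullback to the component $P(B^+\cap K)\backslash\BH$ of $M_K(\BC)$ defines a homomorphism $J_\Gamma\to A_{K,\BC}$ with finite kernel that carries $T_1$ to~$T$.

It follows that $t$ is an eigenvalue of $T$ on $V_\ell((A_K)_{\le d})\otimes\bar\BQ_\ell$. In the eigenspace choose a common eigenvector of $\Frob_\Fp$, $Z_\Fp$ and~$T_\Fp$, with eigenvalues $\alpha$, $z$ and~$a$. By (\ref{Congruence}) we have $a=\alpha+qz/\alpha$, and so $t=a^2/z-q-1$ has the stated form.
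\end{Proof}

\begin{Cor}\label{Eigen}
Every eigenvalue of $T_1$ has the form $t=q-1+w+\bar w$ for an algebraic integer $w$ whose conjugates all have absolute value~$q$. If $t$ occurs in $H^1((J_\Gamma)_{\le d},\BR)$, some power of $w$ has degree $\le2d$.
\end{Cor}

\begin{Proof}
We first find a suitable~$K$. Choose a maximal order $\CO\subset B$ which corresponds to $v$ at~$\Fp$. There is an ideal $\FN$ prime to $\Fp$ such that $\Gamma^1$ contains all elements of $\CO\cap B^1$ that are $\equiv1$ modulo~$\FN$. By Chevalley \cite{Chev}, every subgroup of finite index in $\CO_F^\times$ contains a congruence subgroup of level prime to~$\Fp$. So there is an ideal $\FN'$ prime to $\Fp$ such that every unit $\equiv1$ modulo $\FN'$ is the square of a unit $\equiv1$ modulo~$\FN$. The group $K$ of units of $\widehat\CO$ that are $\equiv1$ modulo $\FN\FN'$ then satisfies $P(B^+\cap K)\subset\Gamma$.

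Now apply Proposition \ref{Compare}, taking $d=g$ for the first assertion. By Weil, $\alpha$ is an algebraic integer whose conjugates have absolute value~$\sqrt q$, and $z$ is a root of unity. Over a finite extension of $F$ the variety $(A_K)_{\le d}$ is isogenous to a product of abelian varieties of dimension $\le d$. So some power of $\alpha$ has degree $\le2d$, and the same follows for~$w$.
\end{Proof}

The next bound is the analogue, for arbitrary congruence groups, of one that Murty and Sinha \cite{MS} deduce from the trace formula.

\begin{Prop}\label{HeckeMult}
Every eigenvalue of $T_1$ has multiplicity $\le480\,g\log q/\log g$.
\end{Prop}

\begin{Proof}
Let $t$ be an eigenvalue of multiplicity~$\mu$. Set $r:=\lfloor\log g/(4\log q)\rfloor$ and
$$y_n:=\frac{P_n(t)}{\sqrt{\delta_n}},\qquad S:=\sum_{n=0}^{2r}y_n^2,\qquad
Y:=\sum_{n=0}^{2r}\frac{y_n}{\sqrt{\delta_n}}\,T_n,\qquad
Y_+:=\sum_{n=0}^{2r}\frac{|y_n|}{\sqrt{\delta_n}}\,T_n.$$
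By Corollary \ref{Eigen} all eigenvalues of $Y$ and $Y_+$ are real, and $Y$ has the eigenvalue $S$ with multiplicity at least~$\mu$. Thus $\tr(Y^2+Y_+^2)\ge\mu S^2$. On the other hand $Y^2+Y_+^2$ is a non-negative combination of the~$T_n$, in which $T_0$ has the coefficient~$2S$. By Cauchy--Schwarz its degree is at most $2(\deg Y_+)^2\le4Sq^{4r}\le4Sg$. So Proposition \ref{Positivity} yields $\mu\le12g/S$.

It remains to bound $S$ from below. By Corollary \ref{Eigen} we can write $t-q+1=2q\cos\theta$ with $\theta\in\BR$. Put $\tilde y_0:=\sqrt{1+1/q}$, and $\tilde y_n:=y_n$ for $n\ge1$. Then (\ref{Recursion}) says that $\tilde y_{n+1}+\tilde y_{n-1}=2\cos\theta\cdot\tilde y_n$ for all $n\ge1$. Induction on $k$ gives $\tilde y_{n+k}+\tilde y_{n-k}=2\cos(k\theta)\,\tilde y_n$ for $0\le k\le n$. With $k=n\ge1$ we find that $|y_{2n}|+2|y_n|\ge\tilde y_0\ge1$, and hence $y_n^2+y_{2n}^2\ge\frac15$. Summing over $1\le n\le r$ and using $y_0=1$ we obtain
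$$S\ \ge\ 1+\frac r{10}\ \ge\ \frac{\log g}{40\log q},$$
which proves the assertion.
\end{Proof}

\begin{Thm}\label{GoodPrimeThm}
For any congruence group $\Gamma$ of genus $g\ge3$ with a good prime of norm~$q$, and any $d\ge1$, we have
$$\dim\,(J_\Gamma)_{\le d}\ \le\ C_q\,\sqrt d\;g\,(\log\log g)^{-1/74}.$$
In particular, if all simple factors of $J_\Gamma$ have dimension $\le d$, then $g$ is bounded in terms of $d$ and $q$ alone.
\end{Thm}

\begin{Proof}
Let $h$ be the dimension in question. By Corollary \ref{Eigen} we can write the eigenvalues of $T_1$ as $t_i=q-1+q(u_i+u_i^{-1})$ with $|u_i|=1$. Number them so that $t_1,\dots,t_{2h}$ belong to $(J_\Gamma)_{\le d}$. The polynomial
$$\prod_{i=1}^{2h}\bigl(X^2-(t_i-q+1)X+q^2\bigr)\ \in\ \BZ[X]$$
has the roots $qu_i^{\pm1}$. By Corollary \ref{Eigen} and Proposition \ref{HeckeMult} it satisfies the assumptions of Proposition \ref{PowerSums} with $R=q$. So that proposition bounds the sums $s_j:=\sum_{i=1}^{2h}(u_i^j+u_i^{-j})$.

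Put $W_m:=T_0+\ldots+T_m$. From (\ref{Recursion}) we get $(T_1-q+1)W_m=W_{m+1}+q^2W_{m-1}$ for $m\ge1$. By induction the eigenvalues of $W_m$ are therefore the real numbers $q^m\sum_{|j|\le m}u_i^j$. Applying Proposition \ref{Positivity} to $W_m^2$ and dropping the terms with $i>2h$, we deduce that
$$2h(2m+1)+\sum_{j=1}^{2m}(2m+1-j)\,s_j\ =\ \sum_{i=1}^{2h}\Bigl(\sum_{|j|\le m}u_i^j\Bigr)^2\ \le\ 4g+8q^{2m}.$$
For $m\ge1$ this implies that
$$h\ \le\ \frac{g+2q^{2m}}m+C_q\,\sqrt d\;m^{19/18}\,g\,(\log\log g)^{-1/36}.$$
Take $m=\lceil(\log\log g)^{1/74}\rceil$. If $g$ is large in terms of~$q$, then $q^{2m}\le g$, and both terms are within the stated bound. For the remaining $g$ we use $h\le g$ and enlarge~$C_q$.
\end{Proof}


\section{Removing a prime from the level}
\label{Level}

Now let $\Gamma$ be any congruence group and $\Fp\nmid\FD$ any prime, good or not. Define $\Lambda$ as in Section~\ref{Cong}. The orbits of $\Gamma$ on the tree are bounded, so $\Gamma$ fixes a vertex or the midpoint of an edge. Choose such a point~$x$, taking a vertex if possible, and put $\Delta_\Fp:=\Lambda_x$. This is a congruence group containing~$\Gamma$. Since $\Gamma<\Delta_\Fp<\Lambda$, and by (\ref{ULambda}), it satisfies
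\begin{equation}\label{DeltaProps}
[\Delta_\Fp:P\Delta_\Fp^1]\ =\ [\Gamma:P\Gamma^1]\qquad\hbox{and}\qquad U_{\Delta_\Fp}\ =\ U_\Gamma^\Fp\times S_x .
\end{equation}

\begin{Prop}\label{Remove}
If all simple factors of $J_\Gamma$ have dimension $\le d$, then $\area(\Delta_\Fp)$ is bounded in terms of $d$ and the norm $q$ of~$\Fp$.
\end{Prop}

\begin{Proof}
The simple factors of $J_{\Lambda_x}$ also have dimension $\le d$. If $x$ is a vertex, then $\Fp$ is good for~$\Lambda_x$, and we conclude by Theorems \ref{GoodPrimeThm} and \ref{Known}~(b).

Otherwise some $\gamma\in\Gamma$ interchanges the endpoints $v$ and $v'$ of the edge containing~$x$. The group $\Lambda_v\cap\Lambda_{v'}$ has index $2$ in $\Lambda_x$ and index $q+1$ in~$\Lambda_v$. So it suffices to bound $\area(\Lambda_v)$. As $\Fp$ is good for $\Lambda_v$, this follows as before once we know that $J_{\Lambda_v}$ is an isogeny factor of~$J_{\Lambda_x}$.

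The curve of $\Lambda_v\cap\Lambda_{v'}$ is a correspondence from $X_{\Lambda_v}$ to $X_{\Lambda_x}$, which acts on holomorphic differentials by $\omega\mapsto\omega+\gamma^*\omega$. We must show that this map is injective. Suppose that $\gamma^*\omega=-\omega\ne0$, and let $H$ be the stabilizer of $\omega$ in $\PSL_2(\BR)$. This is a proper closed subgroup containing a lattice. Its Lie algebra is normalized by that lattice, which is Zariski dense, so $H$ is discrete and $[H:\Lambda_v]<\infty$. But $H$ contains both $\Lambda_v$ and $\gamma^{-1}\Lambda_v\gamma=\Lambda_{v'}$. Each of these is transitive on the edges at its vertex, so they generate a group that is transitive on all edges of the tree. In that group $\Lambda_v$ has infinite index, which is a contradiction.
\end{Proof}

\begin{Thm}\label{TwoPrimes}
For any $d$ and $Q$ there are only finitely many conjugacy classes of congruence groups $\Gamma$, over all totally real fields together, such that
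\begin{enumerate}
\item[(a)] all simple factors of $J_\Gamma$ have dimension $\le d$, and
\item[(b)] the quaternion algebra of $\Gamma$ is split at two primes of norm $\le Q$ with different residue characteristics.
\end{enumerate}
\end{Thm}

\begin{Proof}
By Theorem \ref{Known} (a) it suffices to bound $\area(\Gamma)$. Let $\Fp$ and $\Fp'$ be the two primes. By Proposition \ref{Remove} the areas of $\Delta_\Fp$ and $\Delta_{\Fp'}$ are bounded. So after conjugation there are only finitely many possibilities for~$\Delta_\Fp$. We may therefore fix~$\Delta_\Fp$, and with it $F$ and~$B$, as well as $\Fp$ and~$\Fp'$. From now on bounds may depend on these data. We have to bound the index of $U:=U_\Gamma$ in the fixed group $W:=U_{\Delta_\Fp}$.

Let $p$ be the residue characteristic of~$\Fp$. Write $B^1(\BA_f)=G\times G'$, where $G$ is the product of the factors above $p$ and $G'$ is the restricted product of all others. By (\ref{DeltaProps}) the groups $U$ and $W$ have the same projection to~$G'$. Also by (\ref{DeltaProps}), the index $[\Delta_{\Fp'}:P\Delta_{\Fp'}^1]=[\Delta_\Fp:P\Delta_\Fp^1]$ is fixed. Hence $\area(P\Delta_{\Fp'}^1)$ is bounded, and the Haar measure of $U_{\Delta_{\Fp'}}$ is bounded from below. The same then holds for the measure of~$U^{\Fp'}$, so this group has bounded index in~$W^{\Fp'}$. As $\Fp'\nmid p$, it follows that the projection of $U$ to $G$ has bounded index in that of~$W$.

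Fix an open subgroup $H\times H'$ of~$W$, where $H<G$ is a pro-$p$ group and $H'=\prod_{\Fr\nmid p}H_\Fr$ is a product of local groups. Then $U_1:=U\cap(H\times H')$ has bounded index in~$U$. By the above, its projections $H_1<H$ and $H_1'<H'$ have index at most some constant~$c$. By Goursat's lemma the index of $U_1$ in $H_1\times H_1'$ is the order of a common finite continuous quotient $\Phi$ of $H_1$ and~$H_1'$. In particular $\Phi$ is a $p$-group.

For all primes $\Fr\nmid p$ outside a fixed finite set~$\Sigma$, the residue characteristic $\ell$ of $\Fr$ exceeds~$c$, and $H_\Fr\cong\SL_2(\CO_{F,\Fr})$. Such a group is generated by its upper and lower unipotent subgroups, which are pro-$\ell$ groups. These lie in $H_1'$ because $\ell>c$, and they have trivial image in $\Phi$ because $\ell\ne p$. So $\Phi$ is a quotient of a closed subgroup of $\prod_{\Fr\in\Sigma}H_\Fr$. That product has an open normal subgroup of order prime to~$p$, whose index bounds~$|\Phi|$. Thus $[W:U_1]$ is bounded, and hence so is $[W:U]$.
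\end{Proof}

\begin{Cor}\label{ModularCor}
Consider the congruence groups for which $[F:\BQ]$ and the number of primes dividing $\FD$ are below a given bound. Among them, the largest dimension of a simple factor of $J_\Gamma$ over $\BC$ tends to infinity with~$g_\Gamma$. In particular this holds for the congruence groups commensurable with $\PSL_2(\BZ)$.
\end{Cor}

\begin{Proof}
If $\FD$ has at most $r$ prime factors, at least two of the first $r+2$ prime numbers are prime to~$\FD$. The primes above them have bounded norm, so Theorem \ref{TwoPrimes} applies.
\end{Proof}


\section{Application to products of elliptic curves}
\label{Appl}

It remains to bound the discriminant. Assume that $\FD\ne(1)$, let $\CO\subset B$ be an Eichler order of squarefree level $\FN$ prime to~$\FD$, and put $K:=\widehat\CO^\times$ and $A:=A_K$. By the Jacquet--Langlands correspondence, the Hilbert modular forms that contribute to $A$ are at every finite prime either unramified or an unramified twist of the Steinberg representation, and the second case holds at the primes dividing~$\FD$. The theorem of Carayol \cite[Thm.\;A and \S2]{Car2} therefore gives:

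\begin{Thm}\label{Carayol}
The representation of $\Gal(\bar F/F)$ on $V_\ell(A)\otimes\bar\BQ_\ell$ is a direct sum of representations of dimension~$2$. On each of them the inertia group at any finite prime not dividing $\ell$ acts unipotently, and it acts non-trivially if that prime divides~$\FD$.
\end{Thm}

The following argument adapts ideas from Ribet's work on endomorphisms of semistable abelian varieties \cite{Ribet75} and on twists of modular forms \cite{Ribet80}.

\begin{Prop}\label{Quadratic}
Let $\Fp\nmid\FD\FN$ be a prime that is trivial in the narrow class group of~$F$. Then every eigenvalue $\alpha$ of $\Frob_\Fp$ on the Tate module of $A_{\le1}$ has degree $\le2$.
\end{Prop}

\begin{Proof}
Choose a finite Galois extension $L/F$ over which all endomorphisms of $A$ are defined, and hence also all abelian subvarieties. Write $G_F$ and $G_L$ for the absolute Galois groups. The inertia group at any finite prime acts on $\End(A_L)$ through a finite quotient. It also acts unipotently, by Theorem \ref{Carayol} for a suitable~$\ell$. So it acts trivially.

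Now take $\ell$ prime to $\Fp\FD$, and write $V:=V_\ell(A)\otimes\bar\BQ_\ell=\bigoplus_i\rho_i$ as in Theorem \ref{Carayol}. By Faltings \cite{Faltings} the restriction of $\rho_i$ to $G_L$ is semisimple. As its image contains a non-trivial unipotent element, it is irreducible. The eigenvalue $\alpha$ occurs in some $\rho=\rho_i$ which is a constituent of $V_\ell(A_{\le1})\otimes\bar\BQ_\ell$. Then $\rho|_{G_L}\cong V_\ell(E)\otimes\bar\BQ_\ell$ for an elliptic curve $E\subset A_L$.

Let $A'\subset A_L$ be the sum of the images of all homomorphisms $E\to A_L$. By the Tate conjecture for homomorphisms \cite{Faltings}, the space $V':=V_\ell(A')\otimes\bar\BQ_\ell$ is the sum of those $\rho_j$ which are isomorphic to $\rho$ over~$L$. In particular $V'$ is stable under~$G_F$, so $A'$ is defined over~$F$. Each of these $\rho_j$ is isomorphic to $\rho\otimes\chi_j$, where $\chi_j$ is the character by which $G_F$ acts on the line
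$$\Hom_{G_L}(\rho,\rho_j)\ \subset\ \End_{G_L}(V)\ =\ \End(A_L)\otimes\bar\BQ_\ell .$$
By the first paragraph $\chi_j$ is unramified at all finite primes. Thus it factors through the narrow class group, and $\chi_j(\Frob_\Fp)=1$.

The characteristic polynomial of $\Frob_\Fp$ on $V'$ is therefore a power of that on~$\rho$. The former has rational coefficients, because it comes from~$A'$. Hence so does the latter, which is quadratic and has the root~$\alpha$.
\end{Proof}

\begin{Thm}\label{MainThm}
For every totally real field $F$ there are only finitely many conjugacy classes of congruence groups $\Gamma$, in all quaternion algebras over $F$ together, such that $J_\Gamma$ is completely decomposable.
\end{Thm}

\begin{Proof}
Only finitely many $B$ over $F$ have a given discriminant. So by Theorem \ref{TwoPrimes} it suffices to bound the norm of~$\FD$, and we may assume that $\FD\ne(1)$. Below, $c_1,c_2,\dots$ are positive constants that depend only on~$F$.

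At every prime not dividing $\FD$ the group $\Gamma$ stabilizes a vertex or an edge of the tree. Being finitely generated, it normalizes a given maximal order at almost all primes. Thus $\Gamma$ normalizes an Eichler order $\CO$ of some squarefree level~$\FN$. Enlarging $\Gamma$ preserves complete decomposability, so we may assume that $\Gamma$ is the normalizer of $\CO$ in~$PB^+$. Let $M$ be the norm of $\FD\FN$ and $s$ its number of prime factors. We will show that $M$ is bounded.

First we estimate the genus $g$ of~$\Gamma$. By the standard area formula \cite[Ch.\;39]{VoightBook} we have $\area(P(\CO\cap B^1))\ge c_1\prod_{\Fr|\FD\FN}(N\Fr-1)$. The reduced norm embeds $\Gamma/P(\CO\cap B^1)$ into the group of classes in $F^\times/F^{\times2}$ with even valuation outside~$\FD\FN$, which has order $\le c_22^s$. It follows that
$$\area(\Gamma)\ \ge\ \frac{c_1}{c_2}\prod_{\Fr|\FD\FN}\frac{N\Fr-1}2\ \ge\ c_3\sqrt M.$$
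If $M$ is large, Theorem \ref{Known} (b) therefore gives $g\ge M^{1/3}\ge3$.

Next let $h^+$ be the narrow class number of~$F$. The sum of $\log N\Fp$ over the primes of norm $\le y$ in the trivial narrow class is asymptotic to $y/h^+$, while the primes dividing $\FD\FN$ contribute at most $\log M$. So for large $M$ there is a prime $\Fp\nmid\FD\FN$ in the trivial narrow class whose norm satisfies $q\le2h^+\log M$. This prime is good for~$\Gamma$.

For $K=\widehat\CO^\times$ we have $P(B^+\cap K)\subset\Gamma$, and $Z_\Fp=1$ because $\Fp$ is principal. Since $J_\Gamma=(J_\Gamma)_{\le1}$, Propositions \ref{Compare} and \ref{Quadratic} show that every eigenvalue of $T_1$ has the form
$$t\ =\ q-1+\alpha^2+\bar\alpha^2\ =\ (\alpha+\bar\alpha)^2-q-1$$
for an algebraic integer $\alpha$ of degree $\le2$ with $|\alpha|=\sqrt q$. Either $\alpha$ is real and $t=3q-1$, or $\alpha+\bar\alpha$ is a rational integer of absolute value $\le2\sqrt q$. So $T_1$ has at most $2\sqrt q+2\le4\sqrt q$ different eigenvalues. Their multiplicities add up to~$2g$, and Proposition \ref{HeckeMult} yields
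$$\tfrac13\log M\ \le\ \log g\ \le\ 960\,\sqrt q\,\log q\ \le\ c_4\sqrt{\log M}\,\log\log M.$$
This bounds~$M$.
\end{Proof}

\begin{Rem}
\rm The last step needs a good prime at which the number of possible eigenvalues is smaller than a constant times $\log g/\log q$. When $q$ has the size of $\log g$, the analogous count for factors of dimension $\le d$ is too large as soon as $d\ge2$. When $F$ varies, we cannot guarantee a suitable prime of small norm. So we do not know whether condition (b) can be dropped from Theorem \ref{TwoPrimes}, or whether the bound in Theorem \ref{MainThm} can be made independent of~$F$. For complex curves without Hecke correspondences the question of Ekedahl and Serre remains open.
\end{Rem}


\end{document}
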